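\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\II}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tc}{\mathbb T}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\del}{\partial}
\newcommand{\rk}{\operatorname{rank}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Classification and neighbourhoods of generalized complex branes]{Local classification and holomorphic neighbourhoods of generalized complex branes}
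\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify germs of generalized complex branes, of any rank and with no parity condition. Such a germ is a holomorphic Poisson module over a holomorphic coisotropic submanifold, multiplied in the odd-dimensional case by a line in the symplectic plane, and the holomorphic data are unique up to biholomorphism. We then pass from a point to the whole brane. If the brane has a compatible complex structure for which it is a union of two Stein open sets, then the holomorphic model exists on a neighbourhood of the entire brane. This fails for three Stein open sets. As a consequence, we determine exactly which two-dimensional branes have holomorphic neighbourhoods.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Generalized complex branes, defined by Gualtieri \cite{Gu11}, include complex submanifolds, Lagrangians, and the coisotropic A-branes of Kapustin and Orlov \cite{KO}. Holomorphic Poisson geometry supplies many more: each holomorphic coisotropic submanifold is a brane, and its Poisson modules are branes of higher rank.

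Bailey \cite{Ba13} proved that a generalized complex manifold is locally the product of a symplectic manifold and a holomorphic Poisson manifold, and Bailey and Gualtieri \cite{BG14} proved that the holomorphic factor is unique. For branes, the main result is \cite[Theorem 3.1 and Corollary 6.3]{Ba17}: near each of its points, an \emph{even-dimensional} brane becomes holomorphic after a suitable $B$-transform. This leaves three questions. What happens in odd dimension? Is the holomorphic model unique? Can one choose it along the whole brane?

Theorem \ref{thm:local} answers the first two, and so completes the local classification. Every germ of a brane is holomorphic, up to one factor $\R\subset\R^2$ in odd dimension, and its only other invariant is the biholomorphism class of the holomorphic part. When the brane is a point, the uniqueness statement is that of \cite{BG14}.

\subsection{Neighbourhoods of the whole brane}

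For the third question there is an obvious necessary condition: the brane must carry a complex structure compatible with its Lie algebroid. We call this a \emph{Dolbeault structure}. One might hope that the condition is also sufficient. Theorem \ref{thm:nbhd} shows that it is sufficient when the brane is a union of two Stein open sets, and that it is not sufficient for three. No compactness is needed, and nothing is assumed about the normal bundle or the rank of the Poisson structure. Since every Riemann surface is a union of two Stein open sets, we get a complete answer for two-dimensional branes in any ambient manifold: the only obstruction is one of orientation (Corollary \ref{cor:surface}).

Earlier neighbourhood theorems concern special classes of branes. Cavalcanti and Gualtieri gave normal forms for generic compact 2-branes in 4-manifolds \cite{CG09}, and for Lagrangian branes in stable generalized complex manifolds \cite{CG15}. The closest result to ours is due to Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCL}. They find a holomorphic Poisson neighbourhood of an \emph{Abelian Poisson} brane, assuming that it has a sufficiently convex neighbourhood $U$ with $H^{0,2}(U)=0$, and they apply this to the compact complex locus of a 4-manifold. Their theorem covers some higher-dimensional compact branes which ours does not. We give no general criterion beyond two Stein sets, and we do not treat the stack-theoretic correspondence announced in \cite[Section 1.1]{Ba17}.

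\subsection{The method}

The results just cited from \cite{Ba13,BG14,Ba17,BCL} are proved by Nash--Moser arguments. We take the theorem of \cite{Ba13} as given and need no further iteration; in particular we reprove the main theorem of \cite{Ba17} along the way. We change the $B$-field using Lagrangian bisections of a symplectic realization. That two holomorphic gauges make the symplectic groupoid holomorphic is an idea of Bailey and Gualtieri \cite{BG16}, and the use of bisections that are Lagrangian only for the imaginary part is due to Bischoff, Gualtieri and Zabzine \cite{BGZ}. Our main observation is that, over a Stein part of the brane, two gauges differ by a bisection with a \emph{smooth} generating function. This function can be cut off, and so the gauges can be glued.

\section{Generalized complex geometry and branes}

We fix notation, referring to \cite{Gu11} for background. Let $H$ be a closed 3-form on $M$. The bundle $\Tc M=TM\oplus T^*M$ has its standard pairing, its anchor $\rho:\Tc M\to TM$, and the bracket
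\[
[u+\xi,v+\eta]=[u,v]+\Lie_u\eta-\iota_vd\xi+\iota_u\iota_vH .
\]
A 2-form $B$ acts by $e^B(v+\xi)=v+\xi+\iota_vB$. Its graph $\Gamma_B=e^B(TM)$ is involutive exactly when $dB=H$. A \emph{generalized diffeomorphism} is a bracket-preserving map $\psi_*e^B$, with $\psi$ a diffeomorphism and $B$ real.

Throughout, $\II$ is a generalized complex structure, that is, an orthogonal complex structure on $\Tc M$ whose $+i$-eigenbundle $L$ is involutive. For $\xi\in T^*M$ we write
\[
\II\xi=P\xi+A\xi\in TM\oplus T^*M .
\]
Then $P$ is a real Poisson structure, and $\II\xi+i\xi\in L$. We often omit complexifications from the notation.

\begin{defn}
A \emph{holomorphic gauge} (briefly, a \emph{gauge}) on an open set $U\subset M$ is a real 2-form $B$ on $U$ with $dB=H$ and $\II\Gamma_B=\Gamma_B$.
\end{defn}

For a gauge $B$ we have
\begin{equation}\label{eq:holo}
e^{-B}\II e^{B}=\begin{pmatrix}-I&P\\0&I^*\end{pmatrix},
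\end{equation}
where $I$ is a complex structure and $\pi=-\frac i2P^{2,0}$ is holomorphic Poisson. Conversely, each holomorphic Poisson structure defines a generalized complex structure by this matrix. A gauge determines the Lie subalgebroid
\[
K_B=L\cap\Gamma_B=\{v+\iota_vB: v\in T^{0,1}U\}\subset L .
\]

\begin{thm}[Bailey \cite{Ba13}]\label{thm:bailey}
Near any point $p$, a generalized complex manifold is isomorphic to the product of a symplectic vector space and a holomorphic Poisson manifold whose bivector vanishes at $p$. In particular, there is a gauge near $p$ if $\rk P_p\equiv0 \bmod 4$.
\end{thm}

\subsection{Generalized complex branes}

Let $\iota:S\hookrightarrow M$ be an embedded submanifold, and $F$ a real 2-form on $S$ with $dF=\iota^*H$. The pair $(S,F)$ is a \emph{rank-0 brane} if
\[
\tau=\{v+\xi\in TS\oplus T^*M|_S:\ \iota^*\xi=\iota_vF\}
\]
is $\II$-invariant. Then $P(N^*S)\subset TS$, and $\ell=L\cap\tau$ is a Lie subalgebroid of $L$ over $S$, of complex rank $\frac12\dim M$. A \emph{brane} is a rank-0 brane together with a complex vector bundle $V\to S$, possibly zero, and a flat $\ell$-connection $\nabla$ on $V$. An \emph{isomorphism} of branes is a generalized diffeomorphism matching $\II$, $S$ and $\tau$, together with a bundle isomorphism matching the connections.

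\begin{example}\label{ex:holo}
A \emph{holomorphic brane} $\cH=(X,\pi,S,V)$ consists of a holomorphic Poisson manifold $(X,\pi)$, a complex coisotropic submanifold $S$, and a \emph{Poisson module} $V$ over $S$, meaning a holomorphic bundle with a flat holomorphic $N^*_{1,0}S$-connection. It defines a brane with $F=0$ and $\ell=T^{0,1}S\oplus(1+\pi)N^*_{1,0}S$. Flat connections for this $\ell$ are the same as Poisson modules; see \cite{Gu10,LSX} and the proof of \cite[Corollary 6.3]{Ba17}.
\end{example}

\begin{example}\label{ex:line}
Give $\R^2$, with coordinates $f,g$, the structure of symplectic type with $\II df=\del_g$ and $\II dg=-\del_f$. The line $\{f=0\}$ is a rank-0 brane, which we denote $(\R^2,\R)$. In a product $(\R^2,\R)\times\cH$, the bundle and connection are pulled back from $\cH$.
\end{example}

A gauge $B$ is \emph{adapted} to the brane if $\iota^*B=F$. In that case $\Gamma_B\cap\tau=e^B(TS)$ is $\II$-invariant, so $S$ is a complex submanifold, and $e^{-B}$ identifies the brane with a holomorphic one. The bundle $K_B\cap\ell$ is then an instance of the following notion.

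\begin{defn}
A \emph{Dolbeault structure} on a brane is a Lie subalgebroid $K\subset\ell$ over $S$ which the anchor maps isomorphically onto $T^{0,1}S$, for some complex structure on $S$. An adapted gauge $B$ \emph{induces} $K$ if $K=K_B\cap\ell$.
\end{defn}

For a Lagrangian in a symplectic manifold, $\ell\cong T_\C S$, and a Dolbeault structure is just a complex structure.

\begin{rem}\label{rem:normal}
All our statements concern neighbourhoods of $S$. On a tubular neighbourhood, the relative Poincar\'e lemma gives a 2-form with differential $H$ and pullback $F$. Transforming by it, we may assume that $S$ is closed in $M$, that $H=0$ and that $F=0$. We do so until Section \ref{sec:examples}. Thus $\tau=TS\oplus N^*S$, and $A(N^*S)\subset N^*S$.
\end{rem}

\subsection{Generalized flow}

\begin{lem}\label{lem:flow}
Let $e_r=\zeta_r+\vartheta_r$ be a time-dependent section of a complex Dirac structure $D$, where the vector field $\zeta_r$ is real, with flow $\phi_r$. Put $\Omega_r=\int_0^r\phi_x^*d\vartheta_x\,dx$. Then $\phi_{r*}e^{\Omega_r}$ preserves $D$. If $e_r$ restricts to a section of a subalgebroid $\mathfrak l\subset D$ over a submanifold, then this flow preserves $\mathfrak l$, and it lifts to any flat $\mathfrak l$-module, preserving the connection.
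\end{lem}

\begin{proof}
For any section $a$ we have
$\frac d{dr}\,e^{-\Omega_r}\phi_r^*a=e^{-\Omega_r}\phi_r^*[e_r,a]$.
So $\phi_{r*}e^{\Omega_r}$ is the flow of the derivation $[e_r,\cdot\,]$. This derivation preserves $D$ and $\mathfrak l$, hence so does its flow. The derivation $\nabla_{e_r}$ has real symbol $\zeta_r$, so it also integrates to bundle maps over $\phi_r$. Invariance of $\nabla$ under the two flows is the integrated form of the flatness identity $[\nabla_{e_r},\nabla_a]=\nabla_{[e_r,a]}$.
\end{proof}

Take $e_r=\II dh_r+i\,dh_r$ with $h_r$ real. Then $\Omega_r$ is real, and $[e_r,\cdot\,]=[\II dh_r,\cdot\,]$. Thus the flow of $\II dh_r$ is an automorphism of $\II$. If $h_r|_S=0$, then $e_r$ lies in $\ell$ along $S$, and the flow is an automorphism of the brane.

\section{Statement of the theorems}

\begin{thm}[Local classification]\label{thm:local}
Let $p$ be a point of a generalized complex brane of any rank, supported on $S$. There is a germ $\cH$ of holomorphic brane such that the germ of the brane at $p$ is isomorphic to
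\[
\cH\quad\text{if $\dim_\R S$ is even},\qquad\quad(\R^2,\R)\times\cH\quad\text{if $\dim_\R S$ is odd}.
\]
In both cases $\cH$ is unique up to a Poisson biholomorphism matching the coisotropic submanifolds and their Poisson modules.
\end{thm}

\begin{thm}[Holomorphic neighbourhoods]\label{thm:nbhd}
Consider a brane supported on $S$, with a Dolbeault structure $K$, and give $S$ the resulting complex structure.
\begin{enumerate}
\item If $S$ is a union of two Stein open sets, then some neighbourhood of $S$ in $M$ has an adapted gauge inducing $K$.
\item If $S$ is Stein, then any two such gauges are related, near $S$, by an automorphism of the brane which is the identity on $S$ and $\tau$. In particular, the two holomorphic branes are biholomorphic near $S$.
\item There is a compact brane of real dimension $4$ with a Dolbeault structure, which is a union of three Stein open sets, and no neighbourhood of which has an adapted gauge.
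\end{enumerate}
\end{thm}

Call $p\in S$ a \emph{complex point of the brane} if $P(N_p^*S)=0$. At such a point $N^*_pS=\tau_p\cap T_p^*M$ is $\II$-invariant. So $T_pS=\tau_p/N_p^*S$ is a complex vector space, with $T_p^{0,1}S=\rho(\ell_p)$.

\begin{cor}\label{cor:surface}
A brane of real dimension $2$, in any generalized complex manifold, has an adapted gauge on a neighbourhood of its support $S$ if and only if $S$ has an orientation which agrees with the complex orientation at every complex point of the brane.
\end{cor}

The proofs proceed as follows.
\begin{enumerate}
\item We build a symplectic realization $G$ whose Lagrangian bisections act on gauges, and we find holomorphic structures on it (Section \ref{sec:real}).
\item We use bisections to adapt a given gauge to the brane, and to compare two adapted gauges. In odd dimension we first split off a plane, and show that it cancels (Section \ref{sec:local}).
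\item We compare gauges over Stein sets, and glue them (Section \ref{sec:glue}).
\item We prove Corollary \ref{cor:surface} and give the counterexample (Section \ref{sec:examples}).
\end{enumerate}

\section{The realization and its bisections}\label{sec:real}

For a submersion $q:G\to M$, the pullback Dirac structure is
\[
q^!L=\{v+q^*\xi:\ dq(v)+\xi\in L\}.
\]
The map $q_*:q^!L\to L$, $v+q^*\xi\mapsto dq(v)+\xi$, is a fibrewise surjective morphism of Lie algebroids with kernel $\ker dq$. So a subalgebroid $K\subset L$ over $S$ has as its preimage a subalgebroid $q^!K$ over $q^{-1}(S)$.

\subsection{The construction}

We use the spray construction of Crainic and M\u{a}rcu\c{t} \cite{CM}, in the Dirac form of \cite{FM}; see \cite{BX} for its holomorphic version. The form $\Omega$ and the Lagrangian $\Lambda$ below are local versions of objects studied in \cite{Cr} and \cite{Ca}, respectively. No groupoid multiplication is needed.

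Let $s:T^*M\to M$ be the projection and $\lambda$ the tautological form. Choose a linear connection on $T^*M$ which preserves $N^*S$ along $S$. Let $\zeta$ be the vector field on $T^*M$ whose value at $\xi$ is the horizontal lift of $P\xi$, and let $\vartheta$ be the complex 1-form whose value at $\xi$ is $s^*(A\xi+i\xi)$. The flow $\phi_r$ of $\zeta$ fixes the zero section, so it exists for $0\le r\le1$ on a neighbourhood $G$ of the zero section. On $G$ put
\[
t=s\circ\phi_1,\qquad\Omega=\int_0^1\phi_r^*d\vartheta\,dr,\qquad\omega=\operatorname{Im}\Omega,\qquad\Lambda=G\cap N^*S .
\]
We write $0_p$ for the zero covector at $p$, and identify $T_{0_p}G=T_pM\oplus T_p^*M$.

\begin{prop}\label{prop:real}
After shrinking $G$, the following hold.
\begin{enumerate}
\item $t^!L=e^\Omega s^!L$.
\item $\omega$ is symplectic. At $0_p$ we have $ds(u,\xi)=u$, $dt(u,\xi)=u+P\xi$ and
\begin{equation}\label{eq:omega}
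\omega\big((u,\xi),(v,\eta)\big)=\xi(v)-\eta(u)+\xi(P\eta).
\end{equation}
In particular $\ker dt=(\ker ds)^\omega$ at $0_p$.
\item $\Omega$ pulls back to zero on the zero section and on $\Lambda$. Both $s$ and $t$ restrict to submersions $\Lambda\to S$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $s_*(\zeta+\vartheta)_\xi=\II\xi+i\xi$, the section $e=\zeta+\vartheta$ lies in $s^!L$. Lemma \ref{lem:flow} gives $\phi_1^*(s^!L)=e^\Omega s^!L$, which is (1). At $0_p$ we have $d\phi_r(u,\xi)=(u+rP\xi,\xi)$. As $\omega=\int_0^1\phi_r^*d\lambda\,dr$, we obtain \eqref{eq:omega}, which is nondegenerate. This gives (2). Finally, $\zeta$ is tangent to $N^*S$ because $P(N^*S)\subset TS$, and $\vartheta$ pulls back to zero on $N^*S$ because $A(N^*S)\subset N^*S$. The zero section is also invariant, and $\vartheta$ vanishes there. This gives (3).
\end{proof}

\subsection{Bisections}

A \emph{bisection} over an open set $U\subset M$ is a section $\sigma:U\to G$ of $s$ such that $\sigma^*\omega=0$ and $\psi=t\circ\sigma$ is an open embedding. The form $\sigma^*\Omega$ is then real and closed, so we have a generalized diffeomorphism
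\[
\Psi_\sigma=\psi_*e^{\sigma^*\Omega}.
\]
For the zero section it is the identity.

\begin{lem}\label{lem:action}
\begin{enumerate}
\item $\Psi_\sigma$ preserves $\II$, and for $v+\xi\in L$,
\begin{equation}\label{eq:Psi}
\Psi_\sigma(v+\xi)=t_*e^\Omega\big(d\sigma(v)+s^*\xi\big).
\end{equation}
\item If $B$ is a gauge on $\psi(U)$, then $\sigma\cdot B:=\psi^*B-\sigma^*\Omega$ is a gauge on $U$, and $\Psi_\sigma(\Gamma_{\sigma\cdot B})=\Gamma_B$.
\item If $\sigma(S\cap U)\subset\Lambda$, then $\Psi_\sigma$ lifts to an isomorphism from the brane over $S\cap U$ to the brane over $\psi(S\cap U)$.
\item If $\sigma$ vanishes on $S\cap U$, then $\Psi_\sigma$ is the identity on $\ell$ and on $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $d\sigma(v)+s^*\xi$ lies in $s^!L$. By Proposition \ref{prop:real}, its image under $e^\Omega$ is $d\sigma(v)+t^*\eta$ with $d\psi(v)+\eta\in L$. Pulling back the 1-form parts by $\sigma$ gives $\xi+\iota_v\sigma^*\Omega=\psi^*\eta$. This proves (1), and (2) follows. In (4), the right side of \eqref{eq:Psi} is, for $v\in TS$, the same as for the zero section.

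In (3), $\psi$ maps $S\cap U$ into $S$ and $\iota^*\sigma^*\Omega=0$, so $\Psi_\sigma$ preserves $\tau$. Let $\mathfrak l\subset s^!\ell$ be the subalgebroid over $N^*S$ consisting of elements with anchor tangent to $N^*S$. The bundle $s^*V$ is a flat $\mathfrak l$-module via $s_*$, and $e=\zeta+\vartheta$ restricts to a section of $\mathfrak l$. The time-one flow in Lemma \ref{lem:flow} gives an isomorphism $s^*V\to t^*V$ over $\Lambda$, which matches the pullbacks of $\nabla$ by $s_*$ and by $t_*e^\Omega$. Restrict it along $\sigma$. By \eqref{eq:Psi}, the result is the required lift.
\end{proof}

The next two lemmas are our source of bisections.

\begin{lem}\label{lem:criterion}
Let $R,\Sigma\subset G$ be $\omega$-Lagrangian submanifolds through $0_p$. Suppose that at $0_p$ the space $W=T\Sigma\cap TR$ is complementary in $TR$ both to $TR\cap\ker ds$ and to $TR\cap\ker dt$. Then $\Sigma$ is the image of a bisection near $0_p$.
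\end{lem}

\begin{proof}
We have $W+\ker dt=TR+\ker dt$. Taking $\omega$-orthogonals gives $W^\omega\cap\ker ds=TR\cap\ker ds$. Since $T\Sigma\subset W^\omega$, it follows that $T\Sigma\cap\ker ds\subset W\cap\ker ds=0$. In the same way $T\Sigma\cap\ker dt=0$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $R$ be a Lagrangian submanifold of a real symplectic manifold, and $C\subset R$ a submanifold. There is a Lagrangian $\Sigma\supset C$ with $T\Sigma\cap TR=TC$ along $C$. The same holds in the holomorphic category, provided that $C$ is Stein.
\end{lem}

\begin{proof}
Identify a neighbourhood of $R$ symplectically with a neighbourhood of the zero section in $T^*R$, and take for $\Sigma$ the conormal bundle of $C$. In the real case the identification is Weinstein's theorem.

In the holomorphic case we use two standard facts. A Stein submanifold has a Stein open neighbourhood \cite{Siu}. It also has a neighbourhood biholomorphic to a neighbourhood of the zero section in its normal bundle, by a map inducing the identity on the submanifold and its normal bundle (Docquier--Grauert and Siu; see \cite[Chapter 3]{Fo}). By the first fact we may shrink $R$ to be Stein. By the second, we get two holomorphic symplectic forms near the zero section of $T^*R$, the given one and the canonical one. Both make $R$ Lagrangian, and they induce the same pairing of $TR$ with the normal bundle. Hence their convex combinations are nondegenerate along $R$. The fibrewise radial homotopy gives a holomorphic primitive of their difference which vanishes at the points of $R$. Moser's argument now produces the identification.
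\end{proof}

\subsection{Holomorphic structures}

The next lemma uses only Proposition \ref{prop:real}(1) and the nondegeneracy of $\omega$. So it applies to any rank-0 brane $(S',F')$ in $M$, with Lie algebroid $\ell'$. Put $m=\dim_\R M$ and $d=\dim_\R S'$. Let $B$ be a gauge on $U$, not necessarily adapted, and set
\[
Z=s^{-1}(S')\cap t^{-1}(U),\qquad\Omega_Z=s^*F'+(\Omega-t^*B)|_Z .
\]
Then $Z$ has dimension $m+d$, and $\Omega_Z$ is closed with imaginary part $\omega|_Z$. For a subalgebroid $K\subset\ell'$ over $S'$, put
\[
D_K=\{a\in s^!K|_Z:\ t_*e^\Omega a\in K_B\}.
\]

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item $Z$ is $\omega$-coisotropic. Each local leaf space $Y$ of its null foliation is a complex manifold of real dimension $2d$, on which $\Omega_Z$ descends to a holomorphic symplectic form and $t$ descends to a holomorphic map $Y\to U$. In particular, $d$ is even if $Z$ is nonempty.
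\item If $K$ is a Dolbeault structure, then $Z$ has a complex structure with $T^{0,1}Z=\rho(D_K)$. The maps from $Z$ to $S'$, $U$ and $Y$ are holomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a=v+s^*\xi\in D_K$, and write $e^\Omega a=v+t^*\eta$. Then
\begin{equation}\label{eq:D}
\iota_v\Omega=t^*\eta-s^*\xi,\qquad\eta=\iota_{dt(v)}B,\qquad\xi|_{TS'}=\iota_{ds(v)}F'.
\end{equation}
So $v$ lies in the complex kernel $\cN$ of $\Omega_Z$. If $v=0$, then $\eta=0$ and hence $\xi=0$. Thus $\rho$ embeds $D_K$ in $\cN$. Since $s^!K$ has rank $m+\rk K$ and $L/K_B$ has rank $m/2$, at each point
\begin{equation}\label{eq:rank}
\dim_\C D_K\ge m/2+\rk K .
\end{equation}

(1) Taking $K=\ell'$ gives $\dim\cN\ge m$. The space $\cN\cap\bar\cN$ lies in the complexification of $TZ\cap TZ^\omega$, which has dimension at most $m-d$. Therefore
\[
m+d\ \ge\ \dim(\cN+\bar\cN)\ \ge\ 2m-(m-d),
\]
and all these inequalities are equalities. So $Z$ is coisotropic, $\cN=\rho(D_{\ell'})$, $\cN+\bar\cN=T_\C Z$, and $\cN\cap\bar\cN$ is the complexification of $TZ^\omega$. The closed form $\Omega_Z$ therefore descends to $Y$. There its kernel is involutive and complementary to its conjugate. By the Newlander--Nirenberg theorem this kernel is $T^{0,1}Y$ for a complex structure, and the form is holomorphic symplectic. Finally, $dt(\cN)\subset T^{0,1}U$. So $dt$ kills the real vectors in $\cN$, and $t$ descends to a holomorphic map.

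(2) Suppose that $v$ and $\bar v$ both lie in $\rho(D_K)$. Then $ds(v)$ and $dt(v)$ are of both types $(0,1)$ and $(1,0)$, so they vanish. Since $\rho$ is injective on $K$ and on $K_B$, we get $\xi=\eta=0$ in \eqref{eq:D}, and so $\iota_v\Omega=0$. Likewise $\iota_{\bar v}\Omega=0$. Hence $\iota_v\omega=0$ on $TG$, and $v=0$. Together with \eqref{eq:rank}, this shows that $D_K$ has constant rank $(m+d)/2$ and that $\rho(D_K)$ is an almost complex structure.

Now $D_K$ is the intersection of the subalgebroids $s^!K$ and $e^{-\Omega}t^!K_B$ of $s^!L$, so it is closed under the bracket. Thus $\rho(D_K)$ is integrable. By construction the three maps send it to vectors of type $(0,1)$.
\end{proof}

The first assertion of the next corollary is a local form of a construction in \cite{BG16,BGZ}.

\begin{cor}\label{cor:G01}
Let $B_0,B_1$ be gauges on $U_0,U_1$. Then
\[
G_{01}=s^{-1}(U_0)\cap t^{-1}(U_1),\qquad\Omega_{01}=\Omega+s^*B_0-t^*B_1
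\]
is a holomorphic symplectic manifold, on which $s$ and $t$ are holomorphic. A bisection $\sigma$ with values in $G_{01}$ satisfies $\sigma\cdot B_1=B_0$ if and only if $\sigma^*\Omega_{01}=0$. If both gauges are adapted, then $\Lambda\cap G_{01}$ is a complex Lagrangian submanifold.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:Z} to the brane $(U_0,B_0)$, with $K=\ell'=K_{B_0}$. Here $Y=Z=G_{01}$. Next, $\sigma^*\Omega_{01}=B_0-\sigma\cdot B_1$. For adapted gauges, $\Omega_{01}$ vanishes on $\Lambda$, which has half the dimension of $G$. Writing $J$ for the complex structure, we get $\omega(Ju,v)=\operatorname{Re}\Omega_{01}(u,v)=0$ for $u,v\in T\Lambda$. Hence $J(T\Lambda)\subset T\Lambda^\omega=T\Lambda$.
\end{proof}

\section{The local form theorem}\label{sec:local}

\subsection{Existence in even dimension}

The first sentence of the next proposition is \cite[Theorem 3.1]{Ba17}. The second is what we shall need for gluing.

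\begin{prop}\label{prop:exist}
If $d=\dim_\R S$ is even, there is an adapted gauge near each $p\in S$. It may be chosen to induce any given Dolbeault structure $K$.
\end{prop}

\begin{proof}
Suppose that $\rk P_p\equiv2\bmod4$. Then $\R^2\times M$ has a gauge near $(0,p)$, by Theorem \ref{thm:bailey}, and it contains the odd-dimensional brane $\R\times S$. This contradicts Lemma \ref{lem:Z}(1). So $\rk P_p\equiv0\bmod4$, and there is a gauge $B$ near $p$.

Form $Z$ and $Y$ for $S$ and $B$ near $0_p$, and let $y\in Y$ be the image of $0_p$. Let $E_s$ and $E_t$ be the images in $T_yY$ of $\ker ds$ and $TZ\cap\ker dt$. By Proposition \ref{prop:real}(2), $E_t=E_s^\omega$. Since $\dim_\R E_s\ge m-(m-d)=d$, we have $\dim_\R E_t\le d$. Moreover, $E_t$ is a complex subspace, being the kernel of the derivative of the holomorphic map $Y\to U$.

There is a complex Lagrangian subspace $Q\subset T_yY$ with $Q\cap E_t=0$. To see this, enlarge $E_t$ to have complex dimension $k=d/2$. In a suitable symplectic basis it is then spanned by $x_1,y_1,\dots,x_j,y_j,x_{2j+1},\dots,x_k$. We let $Q$ be spanned by $x_l+x_{j+l}$ and $y_l-y_{j+l}$ for $l\le j$, together with $y_{2j+1},\dots,y_k$.

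Choose a complex Lagrangian submanifold of $Y$ tangent to $Q$, and let $R\subset Z$ be its preimage. Then $\dim_\R R=m$ and $\Omega_Z|_R=0$, so $R$ is $\omega$-Lagrangian in $G$. From $Q\cap E_t=0$ we get $Q+E_s=T_yY$, so $s:R\to S$ is a submersion at $0_p$. We also get $TR\cap\ker dt=TZ^\omega$. Thus $TR\cap\ker ds$ and $TR\cap\ker dt$ both have dimension $m-d$, and they have a common complement $W$ in $TR$. Choose a local section $\sigma_0:S\to R$ of $s$ through $0_p$, tangent to $W$. If $K$ is given, then $R$ is a complex submanifold of $Z$ on which $s$ and $t$ are holomorphic, by Lemma \ref{lem:Z}(2). In that case we choose $W$ complex and $\sigma_0$ holomorphic.

By Lemmas \ref{lem:extend} and \ref{lem:criterion}, $\sigma_0$ extends to a bisection $\sigma$ near $p$. The gauge $B'=\sigma\cdot B$ is adapted, since $\iota^*B'=-\sigma_0^*\Omega_Z=0$.

Suppose that $K$ is given, and let $v+\xi\in K$. Then $d\sigma_0(v)\in T^{0,1}Z$ is the anchor of some $a\in D_K$. Both $s_*a$ and $v+\xi$ lie in $K$ and have anchor $v$, so they are equal. Hence $a=d\sigma(v)+s^*\xi$, and \eqref{eq:Psi} gives $\Psi_\sigma(v+\xi)\in K_B$. Therefore $K\subset K_{B'}$, and $B'$ induces $K$.
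\end{proof}

\subsection{Uniqueness in even dimension}

\begin{prop}\label{prop:unique}
Let $B_0,B_1$ be adapted gauges near $p\in S$. There is an automorphism of the germ of the brane at $p$ which takes $\Gamma_{B_0}$ to $\Gamma_{B_1}$.
\end{prop}

\begin{proof}
Work in $G_{01}$ near $0_p$. The maps $s$ and $t$ are holomorphic submersions from $\Lambda$ to $S$, for the two complex structures on $S$. Choose a small Stein submanifold $C\subset\Lambda$ through $0_p$ whose tangent space is complementary in $T\Lambda$ to the kernels of both. Lemma \ref{lem:extend} gives a complex Lagrangian $\Sigma\supset C$ with $T\Sigma\cap T\Lambda=TC$. By Lemma \ref{lem:criterion}, $\Sigma$ is the image of a bisection $\sigma$ near $p$, and $\sigma\cdot B_1=B_0$ by Corollary \ref{cor:G01}. Since $s:C\to S$ is a local diffeomorphism, $\sigma$ maps $S$ into $C\subset\Lambda$ near $p$. Now apply Lemma \ref{lem:action}(2) and (3).
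\end{proof}

\subsection{The odd-dimensional case}

A \emph{slicing pair} at $p\in S$ is a pair of real function germs $(f,g)$ with
\[
f|_S=0,\qquad g(p)=0,\qquad dg(Pdf)\ne0\text{ at }p .
\]
Its \emph{slice} is $X=\{f=g=0\}$. We equip $X$ with the Dirac pullback of $L$ and the submanifold $S_X=S\cap X$. We restrict $V$ to $S_X$, and restrict $\nabla$ to the elements of $\ell$ with anchor tangent to $X$. The following lemma adapts the splitting argument of Abouzaid and Boyarchenko \cite{AB} to branes.

\begin{lem}\label{lem:split}
If $P(N_p^*S)\neq0$, there is a slicing pair whose slice is a brane, and such that the germ at $p$ is isomorphic to the product of $(\R^2,\R)$ with this slice.
\end{lem}

\begin{proof}
Choose $f$ vanishing on $S$ with $Pdf\ne0$ at $p$, and solve $dg(Pdf)=1$ with $g(p)=0$. The sections $a=\II df$ and $b=\II dg$ span an isotropic subbundle. Since $[a,\cdot\,]$ commutes with $\II$, we have $[a,b]=\II[a,dg]=\II d(1)=0$. So the flows of $a$ and $b$ commute, and they fix $a$ and $b$. The underlying diffeomorphisms identify a neighbourhood of $p$ with one in $\R^2\times X$, in such a way that $\rho(a)=\del_g$ and $\rho(b)=-\del_f$.

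By isotropy, at the points of $X$ there is a unique 2-form $B$ on $TM$ whose graph contains $a$ and $b$ and whose pullback to $X$ is zero. Extend $B$ by transporting its graph with the two flows. Then $\Gamma_B$ contains $a$ and $b$ and is preserved by bracketing with them. The identity
\[
[u+\iota_uB,\,v+\iota_vB]=[u,v]+\iota_{[u,v]}B+\iota_v\iota_udB
\]
shows that $\iota_{\del_f}dB=\iota_{\del_g}dB=0$. So $dB$ is pulled back from $X$, where it vanishes. After applying $e^{-B}$, we have $\II df=\del_g$ and $\II dg=-\del_f$. Now $\II$ is invariant under translation in $f$ and $g$, and it preserves $\Tc\R^2$ and its orthogonal complement $\Tc X$. So it is a product.

Along $S$ we have $\del_g=\II df\in\tau$. Hence $S=\R\times S_X$, and the new 2-form $F=-\iota^*B$ satisfies $\iota_{\del_g}F=0$. Being closed, $F$ is pulled back from $S_X$, where it vanishes. Thus $\tau$ is a product too. Finally, trivialize $V$ along $\R$ by parallel transport along the section $\del_g+i\,df$ of $\ell$. This section commutes with sections pulled back from $X$, so by flatness $\nabla$ is pulled back from the slice.
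\end{proof}

\begin{lem}\label{lem:cancel}
Any two slices at $p$ are related by an automorphism of the germ of the brane.
\end{lem}

\begin{proof}
Let $(f_0,g_0)$ and $(f_1,g_1)$ be slicing pairs. Changing the signs of these functions does not change the slices. Consider the set of $(\xi,\eta)\in N_p^*S\times T_p^*M$ with $\eta(P\xi)>0$. It fibres over $N_p^*S\setminus\ker P$ with half-spaces as fibres. So it is connected, or it has two components exchanged by $-1$. After changing signs, we may therefore join the derivatives of the two pairs at $p$ by a path in this set. Take coordinates centred at $p$ in which $S$ is linear. Adding linear functions to the straight-line interpolation, we obtain a smooth path $(f_r,g_r)$ of slicing pairs, with slices $X_r$. Put
\[
h_r=\frac{\dot f_r\,g_r-\dot g_r\,f_r}{dg_r(Pdf_r)}.
\]
Then $h_r|_S=0$ and $dh_r(p)=0$. On $X_r$ we have $df_r(Pdh_r)=-\dot f_r$ and $dg_r(Pdh_r)=-\dot g_r$. So the flow of $\II dh_r$ fixes $p$, exists near $p$ up to time one, and carries $X_0$ to $X_1$. By Lemma \ref{lem:flow} it is an automorphism of the brane.
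\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $\dim_\R S$ is even, existence is Proposition \ref{prop:exist}. For uniqueness, let $\Psi:\cH_0\to\cH_1$ be an isomorphism of brane germs, where $\cH_j$ has ambient manifold $X_j$. Both $TX_0$ and $\Psi^{-1}(TX_1)$ are graphs of adapted gauges on $X_0$. By Proposition \ref{prop:unique}, we may compose $\Psi$ with an automorphism so that it takes $TX_0$ to $TX_1$. It is then induced by a diffeomorphism, with no $B$-transform. This diffeomorphism matches the matrices \eqref{eq:holo}, so it is a Poisson biholomorphism. It also matches the submanifolds and the $\ell$-connections, hence the Poisson modules.

If $\dim_\R S$ is odd, then $p$ is not a complex point of the brane. Lemma \ref{lem:split} applies, and the slice is an even-dimensional brane, which gives existence. In any presentation $(\R^2,\R)\times\cH$, the factor $\cH$ is the slice of the two coordinates on $\R^2$. An automorphism taking one slice to another matches their induced structures. So Lemma \ref{lem:cancel} determines $\cH$ up to isomorphism of branes, and the even case determines it up to biholomorphism.
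\end{proof}

\section{The neighbourhood theorem}\label{sec:glue}

Fix a Dolbeault structure $K$. Let $\cB$ be the sheaf on $S$ whose stalk at $p$ consists of the germs at $p$, in $M$, of adapted gauges inducing $K$. Its stalks are nonempty by Proposition \ref{prop:exist}. By paracompactness, a section over an open set $S'\subset S$ is represented by a gauge on a neighbourhood of $S'$ in $M$. Similarly, let $\mathcal F$ be the sheaf on $S$ of germs in $M$ of real smooth functions $f$ such that $f$ and $df$ vanish at the points of $S$.

\subsection{Generating functions}

By \eqref{eq:omega}, the vectors $(-\frac12P\xi,\xi)$ form a Lagrangian complement to the zero section of $G$. Weinstein's theorem gives a symplectomorphism $\Theta$ from a neighbourhood of the zero section in $(T^*M,d\lambda)$ to one in $(G,\omega)$, fixing the zero section, with
\[
d\Theta(u,\xi)=(u-\tfrac12P\xi,\ \xi)\qquad\text{at each }0_p .
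\]
For $p\in S$, this derivative preserves $T_{0_p}\Lambda=T_pS\oplus N_p^*S$.

For $f\in\mathcal F_p$, let $\Sigma_f$ be the image under $\Theta$ of the graph of $df$. This Lagrangian germ contains the zero section over $S$, and $T\Sigma_f\cap T\Lambda=TS$ there. By Lemma \ref{lem:criterion}, it is the image of a bisection germ $\sigma_f$, which vanishes on $S$. By Lemma \ref{lem:action}(2) and (4), we obtain a map of sheaves
\[
\mathcal F\times\cB\to\cB,\qquad(f,B)\mapsto f\cdot B:=\sigma_f\cdot B,
\]
with $0\cdot B=B$. It need not be a group action.

\begin{prop}\label{prop:transitive}
If $S'\subset S$ is a Stein open set and $B_0,B_1\in\cB(S')$, then $B_0=f\cdot B_1$ for some $f\in\mathcal F(S')$.
\end{prop}

\begin{proof}
Let $o$ denote the zero section of $G$, and let $v+\xi\in K$. The element $a=do(v)+s^*\xi$ has $s_*a=v+\xi\in K_{B_0}$. By \eqref{eq:Psi}, it also has $t_*e^\Omega a=v+\xi\in K_{B_1}$. Hence $do(v)\in T^{0,1}G_{01}$. In other words, $o$ embeds $S'$ holomorphically in the complex Lagrangian $\Lambda\cap G_{01}$.

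Since $S'$ is Stein, Lemma \ref{lem:extend} gives a complex Lagrangian $\Sigma\subset G_{01}$ containing $o(S')$, with $T\Sigma\cap T\Lambda=TS$ along it. Consider the real Lagrangian $\Theta^{-1}(\Sigma)\subset T^*M$. Along $o(S')$, its tangent space contains $TS$, and so lies in the symplectic orthogonal $TM\oplus N^*S$ of $TS$. It meets $TS\oplus N^*S$ only in $TS$. Therefore it is transverse to the fibres of $T^*M$.

A local diffeomorphism which restricts to an embedding on a submanifold is an embedding near that submanifold. So near $S'$, the Lagrangian $\Theta^{-1}(\Sigma)$ is the graph of a closed 1-form which vanishes at the points of $S'$. On a tubular neighbourhood of $S'$ this form is $df$, with $f|_{S'}=0$. Thus $f\in\mathcal F(S')$ and $\Sigma=\Sigma_f$ near $S'$. Since $\Omega_{01}$ vanishes on $\Sigma$, Corollary \ref{cor:G01} gives $f\cdot B_1=B_0$.
\end{proof}

\subsection{Gluing}

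\begin{lem}\label{lem:glue}
Let $S',S''\subset S$ be open, with $S'\cap S''$ Stein or empty. If $\cB(S')$ and $\cB(S'')$ are nonempty, then so is $\cB(S'\cup S'')$.
\end{lem}

\begin{proof}
Take sections $B'$ and $B''$. On $S'\cap S''$, write $B'=f\cdot B''$. The sets $S'\setminus S''$ and $S''\setminus S'$ are disjoint and closed in $S'\cup S''$. So there is a smooth function $\chi$, on a neighbourhood of $S'\cup S''$ in $M$, equal to $1$ near the first set and to $0$ near the second. The section $(\chi f)\cdot B''$ over $S'\cap S''$ agrees with $B'$ where $\chi$ is locally $1$, and with $B''$ where $\chi$ is locally $0$. It therefore extends to $S'\cup S''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nbhd}, parts (1) and (2)]
Part (2) follows from Proposition \ref{prop:transitive} with $S'=S$: the automorphism is $\Psi_{\sigma_f}$, acting as the identity on $V$.

For (1), first suppose that $S$ is Stein. We use the classical induction over boxes from the Cousin problems. Embed $S$ as a closed complex submanifold of $\C^N=\R^{2N}$. Call an open set $O\subset\R^{2N}$ \emph{good} if $\cB(S\cap O)$ is nonempty. Every point has a good neighbourhood. Open subsets of good sets are good, and so are disjoint unions of good sets. A \emph{box} is a product of open intervals, possibly unbounded. Boxes are convex, so they meet $S$ in Stein sets.

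Let $J_j$ be a \emph{chain} of open intervals, meaning a finite or $\Z$-indexed sequence in which exactly the consecutive members meet. Let $Q$ be a box in the remaining $2N-1$ coordinates, and suppose that each $J_j\times Q$ is good. The union of these boxes over even $j$ is good, and so is the union over odd $j$. The two unions intersect in a disjoint union of boxes. By Lemma \ref{lem:glue}, $(\bigcup_jJ_j)\times Q$ is good.

Given a bounded box, cover each of its sides by a finite chain of short intervals. By the Lebesgue number lemma, if the intervals are short enough then all their products are good. Applying the previous paragraph in one coordinate after another shows that the box is good. Next, cover $\R$ by a chain of bounded intervals. By the same paragraph and induction on $j$, the product of $\R^j$ with any bounded box in the other coordinates is good. For $j=2N$ this says that $\cB(S)$ is nonempty.

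In general, let $S=S'\cup S''$ with $S'$ and $S''$ Stein. Their intersection is Stein, being a closed submanifold of $S'\times S''$. Apply the Stein case to each of them, and then Lemma \ref{lem:glue}.
\end{proof}

\section{Examples: surfaces and a family of tori}\label{sec:examples}

\subsection{Two-dimensional branes}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
An adapted gauge makes $S$ a Riemann surface with $T^{0,1}S\subset\rho(\ell)$, and this gives the required orientation.

Conversely, let $\mu$ be an area form for such an orientation. The Hermitian form $i\mu(v,\bar v)$ on $T_\C S$ has signature $(1,1)$. Its positive lines are exactly the spaces $T^{0,1}$ of the complex structures with this orientation. Since $\rho(\ell)+\overline{\rho(\ell)}=T_\C S$, at each point $\rho(\ell_p)$ is either all of $T_\C S$ or a non-real line. In the second case, $P\xi=-i\rho(i\II\xi-\xi)$ is a real vector in this line for each $\xi\in N_p^*S$, and so it is zero. Then $p$ is a complex point of the brane, and the line is positive by hypothesis.

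In both cases the pullback of the Hermitian form to $\ell_p$ has exactly one positive eigenvalue, with respect to an auxiliary Hermitian metric. Its eigenlines form a smooth line bundle $K\subset\ell$. A line subbundle is automatically involutive, so $K$ is a Dolbeault structure. Noncompact connected Riemann surfaces are Stein, and a compact one is the union of the complements of two distinct points. So Theorem \ref{thm:nbhd}(1) applies.
\end{proof}

\begin{example}
If every point of a 2-brane is a complex point, the condition holds automatically. So the brane has a holomorphic neighbourhood, whatever its genus, codimension and normal bundle. For smooth curves, this extends the four-dimensional result of \cite{BCL} to all dimensions.
\end{example}

\begin{example}
In the Hopf surface $(\C^2\setminus\{0\})/\Z$, the spheres
\[
\{x_1\in\R,\ |x_1|^2+|x_2|^2=c\}
\]
are branes for the structure considered in \cite[Section 7]{Ba17}. Such a sphere meets the complex locus $\{x_2=0\}$ at its two poles. At each pole the complex structure on the tangent plane has $\bar x_2$ as a coordinate. These determine opposite orientations of the sphere, so no neighbourhood of it has an adapted gauge. The same conclusion holds for the models $\Omega^1_\Sigma(k,n-k)$ of \cite{CG09}, with $\Sigma$ connected and $0<k<n$.
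\end{example}

\subsection{Three Stein sets do not suffice}

\begin{proof}[Proof of Theorem \ref{thm:nbhd}, part (3)]
Let $T=\C^2/(\Z+i\Z)^2$, with coordinates $z_1,z_2$, and let $M=T\times\C$, with coordinate $y$ on the second factor. Give $M$ the complex structure with local coordinates
\[
w_1=z_1+y^2\bar z_2,\qquad w_2=z_2,\qquad y .
\]
Lattice translations are holomorphic in these coordinates, so this is well defined. Take $H=0$, and let $\II$ be given by the matrix \eqref{eq:holo} with $P=0$. The gauges are then the real closed $(1,1)$-forms.

The submanifold $S=\{y=0\}$, with $F=i\,dz_1\wedge d\bar z_1$, is a brane. The local sections $\del_{\bar w_1}-i\,dw_1$ and $\del_{\bar w_2}$ of $L$ have vanishing brackets. Along $S$ they restrict to the global sections $\del_{\bar z_1}-i\,dz_1$ and $\del_{\bar z_2}$ of $\ell$, which therefore span a Dolbeault structure. The complex surface $S$ is a product of elliptic curves, hence projective. The complements of three hyperplane sections with no common point are Stein and cover it.

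Suppose that $B$ is an adapted gauge near $S$. For small $y$, it is defined along the fibre $T_y=T\times\{y\}$, where it has type $(1,1)$ and is cohomologous to $F$. Hence
\[
0=\int_{T_y}B\wedge dw_1\wedge dw_2=\int_TF\wedge(dz_1+y^2d\bar z_2)\wedge dz_2=y^2\int_TF\wedge d\bar z_2\wedge dz_2 .
\]
The last integral is nonzero, which is a contradiction for $y\neq0$.
\end{proof}

\end{document}
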